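\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\declaretheorem[within=section]{theorem}
\declaretheorem[name={Theorem}]{maintheorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\theoremstyle{definition}
\declaretheorem[sibling=theorem]{definition}
\declaretheorem[sibling=theorem]{remark}
\declaretheorem[sibling=theorem,qed={$\diamondsuit$}]{example}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\mult}{mult}

\title[Multiplicities over Tropical Extensions]{A Short Proof of the Multiplicity Formula for Tropical Extensions of Idylls}
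\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunn showed that the Baker--Lorscheid multiplicity of a root over a tropical extension of a whole idyll can be read off from an initial form. The main step is to lift a factorization of the initial form. His construction reduces to rank one and then follows two staircases along the Newton polygon.

We give a short, self-contained proof which treats all value groups and all extensions, split or not, at once. Starting from a quotient of the initial form, we correct one coefficient at a time, moving from both ends towards a term of least valuation. That term absorbs the remaining error. The argument also covers a case which the original construction omits.
\end{abstract}
\maketitle

\section{Introduction}

The rules of Descartes and Newton count the roots of a polynomial using only the signs or the valuations of its coefficients. Baker and Lorscheid \cite{BL} explained both rules by a single notion of multiplicity over hyperfields. Gunn \cite{G2} carried this notion over to idylls and computed it for tropical extensions, which model the arithmetic of leading terms of series. His theorem says that only the dominant terms of a polynomial matter. The reason can be seen in a small example.

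\begin{example}
Let $t$ have positive valuation and let $f = t - x + x^2 + tx^3$. The dominant part of $f$ is $-x+x^2 = (x-1)x$. As a quotient of $f$ by $x-1$, the polynomial $x$ is wrong in degrees $0$ and $3$. We fix degree $0$ by adding $-t$ to it, and degree $3$ by adding $tx^2$. This gives
\[
 (x-1)(-t+x+tx^2) = t-(1+t)x+(1-t)x^2+tx^3 .
\]
Each correction has pushed the error one step inwards. There it sits next to a dominant coefficient, and it disappears when we take leading terms.
\end{example}

We show that this procedure proves the theorem in general.

\subsection{Structure of the paper and statement of the results}
Sections~\ref{sec:idylls} and~\ref{sec:factoring} contain the definitions and three elementary lemmas. Theorems~\ref{thm:split}, \ref{thm:main} and~\ref{thm:lifting} are proved in Section~\ref{sec:lifting}. Section~\ref{sec:examples} gives two examples and deduces Theorem~\ref{thm:degree}. The four theorems are Gunn's, and we keep his lettering. Our proofs use no outside results.

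In these statements $B$ is a whole idyll, $\Gamma$ is any ordered Abelian group, and $f$ is a nonzero polynomial. We begin with the split case.

\begin{maintheorem}\label{thm:split}
Over the split extension $C=B[\Gamma]$, if $f\in C[x]$ and $a\in C^\bullet$ has valuation $\gamma$, then
\[
 \mult^C_a(f)=\mult^B_{\lc(a)}(\In_\gamma f).
\]
\end{maintheorem}

The main theorem does not need a splitting.

\begin{restatable}{maintheorem}{mainthm}\label{thm:main}
For every tropical extension $C\in\Ext^1(\Gamma,B)$, every $f\in C[x]$ and every $a\in C^\bullet$,
\[
 \mult^C_a(f)=\mult^B_{\lc(a)}(\In_a f).
\]
\end{restatable}

Behind it is a statement about individual factorizations.

\begin{restatable}{maintheorem}{liftingthm}\label{thm:lifting}
Let $a\in C^\times$ and suppose $\In_a f\preccurlyeq (x-1)g$, where the nonzero coefficients of $g$ have the same valuation as those of $\In_a f$. Then there is $\tilde g\in C[x]$ with $f\preccurlyeq(x-a)\tilde g$ and $a\In_a\tilde g=g$.
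\end{restatable}

The unit $a$ in the last equation is suppressed in \cite{G2}. It has to be there because $\In_a(x-a)=a(x-1)$.

Finally, a whole idyll \emph{satisfies the degree bound} if the multiplicities of each nonzero polynomial over it add up to at most its degree.

\begin{restatable}{maintheorem}{degreethm}\label{thm:degree}
The degree bound passes from $B$ to every $C\in\Ext^1(\Gamma,B)$.
\end{restatable}

\subsection{Relationship to other papers}
The closest work is \cite{G2}, which we cite in its arXiv version. It extends the formulas of \cite{BL} for the tropical hyperfield and of \cite{G1} for the signed tropical hyperfield. From \cite{G2} we take the overall plan: rescale so that $a=1$, obtain one inequality by reducing to $B$, and obtain the other by lifting quotients. The observation that $C$ is whole, and the use of wholeness to choose coefficients recursively, are also Gunn's.

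The simplification is in the lifting, which is where the difficulty lies. In \cite[Section~6]{G2} one first passes to a value group of finite rank, and then to $\Gamma=\R$ by iterating initial forms. One then locates the support of the quotient and cuts the Newton polygon into three parts. Each outer part gets its own staircase, recursion and case analysis. We replace all of this by a single correction rule, given in the proof of Proposition~\ref{prop:quotients}. The rule only asks whether a three-term sum is null, so neither the rank of $\Gamma$ nor the Newton polygon plays any role. It also makes corrections in the middle part. These are sometimes necessary, and the construction in \cite{G2} omits them (Example~\ref{ex:middle}).

Akian, Gaubert and Tavakolipour \cite[Theorem~5.14]{AGT} prove a counterpart of the multiplicity formula for layered semiring systems. That is a different framework, and the comparison of steps above is with \cite{G2} only. Agudelo and Lorscheid \cite{AL} give explicit division algorithms over the tropical and sign hyperfields. Lastly, dividing out a root from both ends of a polynomial and meeting at a dominant term is an old device of numerical analysis, the composite deflation of Peters and Wilkinson \cite{PW}. Our argument can be viewed as an exact, non-Archimedean form of it.

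\section{Idylls and Tropical Extensions}\label{sec:idylls}

\begin{definition}
An \emph{idyll} $B$ is given by an Abelian group $B^\times$ and a proper ideal $N_B$ of the semiring $\N[B^\times]$ of formal sums, such that exactly one $\epsilon\in B^\times$ satisfies $\epsilon^2=1$ and $1+\epsilon\in N_B$. We put $B^\bullet=B^\times\cup\{0\}$, where $0$ is the empty sum, and write $-b$ for $\epsilon b$. Sums in $N_B$ are called \emph{null}.

The idyll is \emph{whole} if for all $y,z\in B^\bullet$ some $w\in B^\bullet$ makes $y+z+w$ null.
\end{definition}

Since $N_B$ is a proper ideal, the empty sum is null, a single nonzero term is never null, and multiplying by a unit does not change whether a sum is null.

\begin{definition}
Let $\Gamma$ be a totally ordered Abelian group. A \emph{tropical extension} of $\Gamma$ by $B$ is an idyll $C$ with $B^\times\subseteq C^\times$, together with a surjective homomorphism $v\colon C^\times\to\Gamma$ with kernel $B^\times$, called the \emph{valuation}, such that
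\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} a sum of elements of $B^\bullet$ is null in $C$ if and only if it is null in $B$;
\item\label{E2} a sum is null in $C$ if and only if its terms of least valuation form a null sum.
\end{enumerate}
We set $v(0)=\infty$ and write $C\in\Ext^1(\Gamma,B)$.
\end{definition}

This is the definition of \cite{G2} written in terms of elements. By \ref{E1} the word ``null'' is unambiguous, and $B$ and $C$ have the same $-1$. The \emph{split} extension $B[\Gamma]$ has unit group $\{bt^\gamma\}\cong B^\times\times\Gamma$, with $v(bt^\gamma)=\gamma$. In this case we put $\lc(bt^\gamma)=b$ and $\lc(0)=0$.

For any tropical extension, let
\[
 \cO=\{y\in C^\bullet: v(y)\ge0\},\qquad \fm=\{y\in C^\bullet: v(y)>0\}.
\]
The \emph{reduction} $\bar y\in B^\bullet$ of $y\in\cO$ is $0$ if $y\in\fm$, and is $y$ itself otherwise. Note that $\overline{-y}=-\bar y$. Sums and polynomials are reduced term by term.

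\begin{lemma}\label{lem:reduce}
Let $S$ be a formal sum of elements of $\cO$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ is null, then $\bar S$ is null.
\item If $\bar S$ is null, then $S$ is null or all of its terms lie in $\fm$.
\item If $w\in C^\bullet$ and $S+w$ is null, then $w\in\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all terms of $S$ lie in $\fm$, then $\bar S$ is the empty sum. Otherwise $\bar S$ consists of the terms of $S$ of least valuation, and \ref{E2} applies. This proves (a) and (b). If $v(w)<0$, then $w$ is the only term of least valuation in $S+w$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:whole}
If $B$ is whole and $y,z\in C^\bullet$, then $y+z+w$ is null for some $w\in C^\bullet$. If $y,z\in\fm$, we can take $w\in\fm$.
\end{lemma}

\begin{proof}
Say $v(y)\le v(z)$, so that $z=yu$ with $u\in\cO$. Choose $b\in B^\bullet$ with $1+\bar u+b$ null. Then $1+u+b$ is null by Lemma~\ref{lem:reduce}(b), so $w=yb$ works.
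\end{proof}

\section{Factorizations, Multiplicities and Initial Forms}\label{sec:factoring}

\subsection{Multiplicities}
A \emph{polynomial} over an idyll $C$ is an expression $\sum_{i\ge0}c_ix^i$ with $c_i\in C^\bullet$, almost all zero. We write $C[x]$ for the set of these. The letter $f$ always denotes a nonzero polynomial, with coefficients $c_i$.

\begin{definition}
Let $a\in C^\bullet$. We call $g=\sum d_ix^i\in C[x]$ a \emph{quotient} of $f$ by $x-a$, and write $f\preccurlyeq(x-a)g$, if
\[
 c_i-d_{i-1}+ad_i \quad\text{is null for all } i\ge0,
\]
where $d_{-1}=0$. The \emph{multiplicity} $\mult^C_a(f)$ is $0$ if there is no quotient. Otherwise it is $1+\max_g\mult^C_a(g)$, where $g$ runs over the quotients.
\end{definition}

A quotient is nonzero and has degree $\deg f-1$, since otherwise the last nonempty sum above would have a single term. So the recursion terminates. (For the zero polynomial it does not, and both sides of Theorems~\ref{thm:split} and~\ref{thm:main} may be read as $\infty$.)

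\begin{lemma}\label{lem:scale}
Let $a$ and $c$ be units of any idyll. Then
\[
 f\preccurlyeq(x-a)g\iff c^{-1}f(ax)\preccurlyeq(x-1)\cdot c^{-1}a\,g(ax),
\]
and $\mult_a(f)=\mult_1(c^{-1}f(ax))$.
\end{lemma}

\begin{proof}
In degree $i$, the sum required to be null on the right is $c^{-1}a^i$ times the one on the left. Thus $g\mapsto c^{-1}a\,g(ax)$ is a bijection between the two sets of quotients. The second claim follows by induction on $\deg f$, for all $c$ at once.
\end{proof}

\subsection{Initial forms}
Now let $C\in\Ext^1(\Gamma,B)$.

\begin{definition}\label{def:initial}
Let $a\in C^\times$ have valuation $\gamma$. Let $\gamma_0$ be the least value of $v(c_i)+i\gamma$, and let $I$ be the set of indices attaining it. The \emph{initial form} of $f$ at $a$ is
\[
 \In_a f=\sum_{i\in I}c_ia^ix^i .
\]
If $v(c)=\gamma_0$, then $c^{-1}\In_af\in B[x]$. Following the notation of \cite{G2}, we put
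\begin{equation}\label{eq:initial-mult}
 \mult^B_{\lc(a)}(\In_af)\coloneqq\mult^B_1(c^{-1}\In_af).
\end{equation}
By Lemma~\ref{lem:scale} this does not depend on $c$. If $C=B[\Gamma]$, we also put $\In_\gamma f=\sum_{i\in I}\lc(c_i)x^i\in B[x]$.
\end{definition}

\begin{remark}\label{rem:zero}
At $a=0$ these formulas degenerate. There we take the initial form to be the lowest term $c_mx^m$ of $f$, rescaled to lie in $B[x]$, and we take its multiplicity at $\lc(0)=0$. Theorems~\ref{thm:split} and~\ref{thm:main} then hold because $\mult_0(f)=m$ over every idyll. Indeed, $f\preccurlyeq xg$ forces $c_i$ and $d_{i-1}$ to vanish together. So there is no quotient if $m=0$. If $m>0$, then $f/x$ is a quotient, and every quotient has its lowest term in degree $m-1$.
\end{remark}

\section{The Lifting Theorem and the Multiplicity Formula}\label{sec:lifting}

Let $B$ be whole and let $C\in\Ext^1(\Gamma,B)$. Call $f\in C[x]$ \emph{primitive} if its coefficients lie in $\cO$ and $\bar f\ne0$. In this section, ``quotient'' means quotient by $x-1$.

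\begin{proposition}\label{prop:quotients}
Let $f\in C[x]$ be primitive.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every quotient $h\in C[x]$ of $f$ is primitive, and $\bar h$ is a quotient of $\bar f$.
\item Every quotient $g\in B[x]$ of $\bar f$ equals $\bar h$ for some quotient $h$ of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=\deg f$. For $h=\sum_{i=0}^{n-1}e_ix^i$, put $e_{-1}=e_n=0$ and
\[
 R_i=c_i-e_{i-1}+e_i\qquad(0\le i\le n).
\]
Then $h$ is a quotient of $f$ exactly when every $R_i$ is null.

(a) By Lemma~\ref{lem:reduce}(c) and induction on $i$, every $e_i$ lies in $\cO$. By Lemma~\ref{lem:reduce}(a), $\bar h$ is a quotient of $\bar f$. In particular $\bar h\neq0$.

(b) Start with $h=g$, which has degree less than $n$. We will modify $h$ while keeping $\bar h=g$. So every $\bar R_i$ stays null, and by Lemma~\ref{lem:reduce}(b), at every stage,
\begin{equation}\label{eq:star}\tag{$*$}
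 \text{if $R_i$ is not null, then $c_i$, $e_{i-1}$ and $e_i$ all lie in $\fm$.}
\end{equation}
By Lemma~\ref{lem:whole}, such an $R_i$ can be made null by replacing either one of $e_{i-1}$ and $e_i$ with another element of $\fm$. This correction does not change $\bar h$.

Fix an index $k$ with $v(c_k)=0$.
\begin{itemize}
\item For $i=0,1,\dots,k-1$ in turn, if $R_i$ is not null, correct it by changing $e_i$.
\item For $i=n,n-1,\dots,k+1$ in turn, if $R_i$ is not null, correct it by changing $e_{i-1}$.
\end{itemize}
Neither $e_{-1}$ nor $e_n$ is touched. Correcting $R_i$ alters only one other sum, its neighbor in the direction of $k$, so it never spoils a sum already visited. At the end, $R_i$ is null for all $i\ne k$. The remaining sum $R_k$ is null by \eqref{eq:star}, because $c_k\notin\fm$.
\end{proof}

We can now prove the main theorem.

\mainthm*

\begin{proof}
We first show, by induction on the degree, that
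\begin{equation}\label{eq:primitive}
 \mult^C_1(F)=\mult^B_1(\bar F)\qquad\text{for every primitive } F\in C[x].
\end{equation}
By Proposition~\ref{prop:quotients}, reduction maps the quotients $h$ of $F$ onto the quotients of $\bar F$. If there are none, both sides are $0$. Otherwise each $h$ is primitive of smaller degree, and
\[
 \mult^C_1(F)=1+\max_h\mult^C_1(h)=1+\max_h\mult^B_1(\bar h)=\mult^B_1(\bar F).
\]

By Remark~\ref{rem:zero} we may assume $a\ne0$. Take $c$ as in Definition~\ref{def:initial}. Then $F=c^{-1}f(ax)$ is primitive and $\bar F=c^{-1}\In_af$. So Lemma~\ref{lem:scale} and \eqref{eq:primitive} give
\[
 \mult^C_a(f)=\mult^C_1(F)=\mult^B_1(\bar F)=\mult^B_{\lc(a)}(\In_af).\qedhere
\]
\end{proof}

\begin{remark}
In \cite{G2} the right side of \eqref{eq:initial-mult} is also computed over $C$ instead of $B$. The two values agree, by \eqref{eq:primitive} applied to $c^{-1}\In_af$.
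\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Remark~\ref{rem:zero} we may assume $a=bt^\gamma\ne0$. With $c=t^{\gamma_0}$ we have $c^{-1}\In_af=(\In_\gamma f)(bx)$. The multiplicity of this polynomial at $1$ over $B$ equals $\mult^C_a(f)$ by Theorem~\ref{thm:main}, and equals $\mult^B_b(\In_\gamma f)$ by Lemma~\ref{lem:scale}.
\end{proof}

\liftingthm*

\begin{proof}
Let $F=c^{-1}f(ax)$ as in the proof of Theorem~\ref{thm:main}. Then $c^{-1}g\in B[x]$ is a quotient of $\bar F$. By Proposition~\ref{prop:quotients} it is the reduction of a primitive quotient $h$ of $F$. Define $\tilde g$ by $h=c^{-1}a\,\tilde g(ax)$. Then $f\preccurlyeq(x-a)\tilde g$ by Lemma~\ref{lem:scale}. Taking the terms of least valuation in $h$ gives $c^{-1}g=\bar h=c^{-1}a\In_a\tilde g$.
\end{proof}

\section{Examples and Connections}\label{sec:examples}

The first example shows that corrections may be needed between two dominant terms.

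\begin{example}\label{ex:middle}
Let $B$ be the field $\Q$, whose null sums are those that evaluate to zero, and let $C$ be the split extension of $\Z$ by $B$. Take
\[
 f=-1+x+tx^2-x^3+x^4,\qquad \bar f=(x-1)(1+x^3).
\]
The only quotient of $\bar f$ by $x-1$ over $B$ is $g=1+x^3$. The first and last coefficients of $f$ have valuation $0$, so all of $f$ lies in the middle part in the sense of \cite{G2}. Claim~2 in the proof of \cite[Theorem~C]{G2} would then make $g$ itself a quotient of $f$. It is not one, because $R_2=t$.

With $k=4$, our procedure makes the single correction $e_2=-t$. After it, $R_2=t-t$ and $R_3=-1+t+1$ are null, and $f\preccurlyeq(x-1)(1-tx^2+x^3)$.
\end{example}

The second example shows that wholeness, which entered only through Lemma~\ref{lem:whole}, cannot be dropped.

\begin{example}
Let $B$ be an idyll in which $y+u$ is null only for $u=-y$, such as a partial field. Suppose the formula of Theorem~\ref{thm:main} holds over some $C\in\Ext^1(\Gamma,B)$ with $\Gamma\ne0$. Choose a nonzero $t\in\fm$. Given $y,z\in B^\bullet$, consider
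\[
 f=ty+tzx-x^2+x^3 .
\]
Since $\bar f\preccurlyeq(x-1)x^2$, the formula says that $f$ has a quotient by $x-1$. Write its first two coefficients as $tu$ and $tw$. Then $y+u$ and $z-u+w$ are null. By Lemma~\ref{lem:reduce}, $u$ and $w$ lie in $\cO$, we have $\bar u=-y$, and $y+z+\bar w$ is null. Hence $B$ is whole.
\end{example}

\subsection{The degree bound}
Gunn's application of the formula also needs no reduction to rank one.

\degreethm*

\begin{proof}
The idyll $C$ is whole by Lemma~\ref{lem:whole}. Let $f\in C[x]$ have its lowest term in degree $m$, so that $\mult^C_0(f)=m$. For $\gamma\in\Gamma$, let $l_\gamma$ and $r_\gamma$ be the first and last indices minimizing $v(c_i)+i\gamma$. Choose $a$ of valuation $\gamma$ and put $p=c^{-1}\In_af\in B[x]$ as in Definition~\ref{def:initial}. The elements of valuation $\gamma$ are the $ab$ with $b\in B^\times$, and $c^{-1}\In_{ab}f=p(bx)$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:scale} and Remark~\ref{rem:zero},
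\[
 \sum_{b\in B^\times}\mult^C_{ab}(f)=\sum_{b\in B^\times}\mult^B_b(p)\le\deg p-\mult^B_0(p)=r_\gamma-l_\gamma .
\]

Suppose $\gamma<\gamma'$, and put $i=l_\gamma$ and $j=r_{\gamma'}$. Adding the inequalities
\[
 v(c_i)+i\gamma\le v(c_j)+j\gamma,\qquad v(c_j)+j\gamma'\le v(c_i)+i\gamma'
\]
gives $(j-i)(\gamma'-\gamma)\le0$, so $r_{\gamma'}\le l_\gamma$. The intervals $[l_\gamma,r_\gamma)$ are therefore disjoint subsets of $[m,\deg f)$. Their lengths add up to at most $\deg f-m$, and the bound follows.
\end{proof}

Combined with the classification of Bowler and Su \cite{BS}, this is how \cite{G2} obtains the degree bound for stringent hyperfields.

\end{document}
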